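\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\large\bf Stable Spectra of $\gamma$--Radiation and the Limit of Thermal Negative Pressure}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The thermal spectra of a relativistic medium with $p=(\gamma-1)\rho$, $0\le\gamma\le2$, are classified. The generalized Planck formula of Lima and Maia is integrable only for $\gamma>1$. We find all the spectra of independent Bose or Fermi modes allowed by the equation of state, and determine which of them belong to a locally stable and causal medium, fluid or elastic. Whatever its interactions, such a medium has a heat capacity bounded by $(\gamma-1)^2Tc_V\le\gamma\rho\min\{1,\gamma+\frac13\}$. Conversely, every spectrum obeying the strict inequality is realized by an explicit covariant model. It follows that a medium whose energy is entirely thermal can be stable at all temperatures if and only if $\gamma>3/7$. Finite Planck type spectra are given throughout this range, which includes accelerated expansion. A stable hot vacuum does not exist.
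\end{abstract}

\section{Introduction}

Much of what is known about heat radiation was first learned from its pressure. The relation $p=\rho/3$ led Boltzmann to the fourth power law, and adiabatic compression led Wien to the scaling form of the spectrum. Since cosmology came to need a component with negative pressure, it has been natural to ask how far this reasoning extends. Can such a component be made of thermal quanta? If so, what is their spectrum?

For the equation of state $p=(\gamma-1)\rho$, Lima and Maia \cite{LM} combined Wien's law with Einstein's balance of emission and absorption and obtained
\begin{equation}\label{LMspec}
\rho_T(\nu)=\frac{\alpha\,\nu^{1/(\gamma-1)}}{e^{h\nu/kT}-1},
\end{equation}
with the case $\gamma=0$ describing a ``hot vacuum''. The formula was later extended to fermions \cite{CLM}, applied to dark and phantom energy \cite{LA,GS}, and given a chemical potential \cite{LP}.

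Two difficulties remain for $0\le\gamma<1$. The first is that the integral of (\ref{LMspec}) diverges at low frequency. Carrillo, Lima and Maia \cite{CLM} noticed this and introduced a regulator, but their regularized density of states changes sign. They also left open whether other solutions exist. The same divergence appears for free quasiparticles with a power law dispersion relation \cite{TV}. The second difficulty is that a perfect fluid with constant negative $p/\rho$ is thermodynamically unstable \cite{Barboza}. Obstructions have also been found for fluids coupled to superfluids \cite{BJ}.

For cold matter, the second difficulty has a known remedy. Rigidity can stabilize a medium with negative pressure \cite{BS,BCCM}, and real, subluminal sound speeds are possible down to $p/\rho=-4/3$ \cite{Gruzinov}. A negative bulk modulus is harmless when the solid is infinite or its boundary is fixed \cite{EKN}. These mechanical results do not say how much heat the medium can carry.

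In this work we treat both difficulties together. We borrow relativistic elasticity \cite{CQ}, Gr\"uneisen's idea that mode frequencies depend on the deformation \cite{Grun}, and the principle that equilibrium minimizes the free energy for every inertial observer \cite{HL,GAH,GDN}. What is new, to our knowledge, is the classification of the spectra, the sharp bound on the heat capacity, and the threshold $\gamma=3/7$.

Section 2 sets up the thermodynamics, and section 3 finds all spectra compatible with the equation of state. In section 4 we deduce the bound, and in section 5 we show that it cannot be improved. Section 6 establishes the threshold and presents the Planck type spectra. The vacuum and cosmology are discussed in section 7, and section 8 concludes.

\section{Thermodynamics of a $\gamma$--Medium}

We use $c=1$, signature $(+,-,-,-)$, and the abbreviation $w=\gamma-1$. The medium is divided into cells, marked by three labels $\phi^I$ which are constant along the flow lines. The cells are conserved, although the quanta in them need not be. Their deformation and number density are
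\begin{equation}
B^{IJ}=-g^{\alpha\beta}\partial_\alpha\phi^I\partial_\beta\phi^J,\qquad n={\rm const}\,\sqrt{\det B}.
\end{equation}
Let $\sigma$ be the entropy per cell and $\rho(B,\sigma)$ the energy density. The temperature is given by $nT=\partial\rho/\partial\sigma$, and the currents are \cite{CQ}
\begin{equation}\label{currents}
T^{\alpha\beta}=\rho g^{\alpha\beta}+2\frac{\partial\rho}{\partial B^{IJ}}\,\partial^\alpha\phi^I\partial^\beta\phi^J,\qquad N^\alpha=nu^\alpha,\qquad S^\alpha=n\sigma u^\alpha .
\end{equation}
If $\rho$ depends on $B$ only through $n$, these are the currents of a perfect fluid, by the identity $(B^{-1})_{IJ}\partial^\alpha\phi^I\partial^\beta\phi^J=u^\alpha u^\beta-g^{\alpha\beta}$.

States with $B$ proportional to the unit matrix will be called undistorted. Our first hypothesis is:

\medskip
H$_1$) The function $\rho(B,\sigma)$ is positive and twice continuously differentiable. In undistorted states the stress is a pure pressure $p$.
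\medskip

The elastic moduli need not be isotropic, and no microscopic model is assumed. For undistorted states we define
\begin{equation}
W=\rho+p,\quad K=n\Big(\frac{\partial p}{\partial n}\Big)_\sigma,\quad
\Gamma=\Big(\frac{\partial\ln T}{\partial\ln n}\Big)_\sigma,\quad
c_V=\Big(\frac{\partial\rho}{\partial T}\Big)_n .
\end{equation}
We consider only thermally excited states, meaning $T>0$ and $0<c_V<\infty$.

A $\gamma$--medium is one with $p=w\rho$ in all undistorted states. With $V=1/n$, the energy per cell $U=\rho V$ then obeys $V(\partial U/\partial V)_\sigma=-wU$. Hence $U=V^{-w}\,{\cal U}(\sigma)$, and
\begin{equation}\label{gammalaw}
W=\gamma\rho,\qquad K=w\gamma\rho,\qquad\Gamma=w .
\end{equation}
For $w\ne0$, each adiabat satisfies $n\propto T^{1/w}$ and $\rho\propto T^{\gamma/w}$. These are the two constraints used in \cite{LM}. The constants of proportionality may vary from one adiabat to another.

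\section{Wien's Law and the General Form of the Spectrum}

To speak of a spectrum we need a second hypothesis. It will not be used in section 4.

\medskip
H$_2$) The excitations are independent Bose ($\kappa=1$) or Fermi ($\kappa=-1$) modes, and the number of quanta is not conserved. In an undistorted state, the number $M_V(\nu)$ of modes per cell with frequency up to $\nu$ does not depend on $T$. It is not identically zero, and for each $V$ it is bounded by ${\rm const}\,(\nu^{r_1}+\nu^{r_2})$ with some $r_1,r_2>0$.
\medskip

The free energy per cell is then
\begin{equation}
F(V,T)=U_c(V)-kTZ_V(\beta),\qquad
Z_V(\beta)=-\kappa\int\ln(1-\kappa e^{-\beta h\nu})\,dM_V(\nu),
\end{equation}
where $\beta=1/kT$. The cold energy $U_c\ge0$ includes any rest mass or zeropoint energy.

Since $p=-\partial_VF$ and $U=F-T\partial_TF$, the $\gamma$--law reads $V\partial_VF=w(T\partial_TF-F)$. This says that $V^wF$ is constant on the curves $TV^w={\rm const}$. Choosing a unit of volume, it is equivalent to
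\begin{equation}
F(V,T)=V^{-w}F(1,TV^w).
\end{equation}
The limit $T\to0$ gives $U_c(V)=U_1V^{-w}$ with $U_1$ constant. What remains is $Z_V(\beta)=Z_1(\beta V^{-w})$. Thus the counting functions $M_V(\nu)$ and $M_1(\nu V^w)$ have the same $Z$.

Now $Z$ determines the counting function, as can be seen by the M\"obius inversion of Chen \cite{Chen}. Put $\ell(\beta)=\int e^{-\beta h\nu}dM$, and let $Z_\pm$ denote the expressions for $\kappa=\pm1$. Then
\begin{equation}
Z_+(\beta)=\sum_{l\ge0}Z_-(2^l\beta)=\sum_{j\ge1}\frac{\ell(j\beta)}{j},\qquad
\ell(\beta)=\sum_{j\ge1}\frac{\mu(j)}{j}Z_+(j\beta),
\end{equation}
where $\mu(j)$ is the M\"obius function. The first equality follows from $\prod_l(1+q^{2^l})=1/(1-q)$. The inversion is justified by absolute convergence, since H$_2$ gives $\ell(\beta)\le{\rm const}\,(\beta^{-r_1}+\beta^{-r_2})$. Finally, the Laplace transform $\ell$ determines $M$. Writing $M=M_1$ and $x=h\nu/kT$, we have obtained:

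\begin{quote}
{\bf Result 1.} {\em Under H$_2$, the $\gamma$--law holds if and only if $U_c=U_1n^w$ and $M_V(\nu)=M(\nu/n^w)$. The allowed spectra are therefore}
\begin{equation}\label{general}
\rho_T(\nu)\,d\nu=\frac{n\,h\nu\,dM(\nu/n^w)}{e^x-\kappa},
\end{equation}
{\em where $M$ is any counting function obeying H$_2$. The total energy density is $\rho=U_1n^\gamma+\int\rho_T(\nu)d\nu$, and it is finite.}
\end{quote}

On an adiabat $n^w\propto T$, so for $w\neq0$ Eq.~(\ref{general}) takes the Wien form $\nu^{1/w}\phi(T/\nu)$. Einstein's balance also holds, with a ratio of spontaneous to stimulated coefficients proportional to $\nu$ times the density of modes.

The derivation of (\ref{LMspec}) tacitly takes that ratio to be independent of the state of the medium. This means that $nM(\nu/n^w)$ is independent of $n$, which is impossible for $w=0$. For $w\ne0$, comparing $n=1$ with $n=\nu^{1/w}$ gives $M(\nu)=M(1)\nu^{1/w}$. This is a counting function only if $w>0$, and it then yields (\ref{LMspec}). So the uniqueness left open in \cite{CLM} holds for positive pressure, while negative pressure requires a density of modes that changes with $n$.

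\section{Stability and Causality: A Bound on the Heat Capacity}

Consider a homogeneous undistorted state at rest in Minkowski space. We mark its properties with a subscript zero and scale the labels so that $\phi^I=x^I$. With $\mu_0=W/n_0-T_0\sigma_0$, the current of excess free energy is
\begin{equation}\label{E}
E^\alpha=T^{\alpha0}+p_0g^{\alpha0}-T_0S^\alpha-\mu_0N^\alpha .
\end{equation}
It vanishes in equilibrium. The conservation laws and the second law give $\partial_\alpha E^\alpha\le0$, so its flux through successive spacelike planes cannot increase. The flux through the plane $t={\bf a}\cdot{\bf x}$ is
\begin{equation}
\Phi_{\bf a}=\int(E^0-a_iE^i)\,d^3x .
\end{equation}

Write a disturbed state as $\phi^I=x^I-\xi^I$ and $\sigma=\sigma_0+y/(n_0T_0)$. The independent data on the plane are $\boldsymbol\zeta({\bf x})=\boldsymbol\xi({\bf a}\cdot{\bf x},{\bf x})$, ${\bf v}=\partial_t\boldsymbol\xi$ and $y$. We call the state {\em stable} if the following holds:

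\medskip
H$_3$) For each $|{\bf a}|<1$, we have $\Phi_{\bf a}\ge0$ for all smooth data of compact support with $\nabla\boldsymbol\zeta$, ${\bf v}$ and $y$ uniformly small enough.
\medskip

This is the covariant criterion of \cite{HL,GAH}, imposed on the integral rather than pointwise. The distinction matters because the strain must come from a displacement. The rest frame version is classical in thermoelasticity \cite{Ericksen}.

To expand $\Phi_{\bf a}$, define
\begin{equation}
\Psi(B,\sigma)=\rho+p_0-n(T_0\sigma+\mu_0).
\end{equation}
By H$_1$, $\Psi$ and its first derivatives vanish in equilibrium. Substituting (\ref{currents}) into (\ref{E}) gives the exact expression
\begin{equation}
E^\alpha=\Psi g^{\alpha0}+2\frac{\partial\Psi}{\partial B^{IJ}}\partial^\alpha\phi^I\partial^0\phi^J+n(T_0\sigma+\mu_0)(u^0-1)u^\alpha .
\end{equation}
To first order $B=1-2\epsilon$, where $\epsilon_{ij}=\partial_{(i}\xi_{j)}$. Let $Q(\epsilon,y)$ be the quadratic term in the Taylor expansion of $\Psi$. To second order,
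\begin{equation}
E^0=Q+\tfrac12Wv^2,\qquad E^i=-\frac{\partial Q}{\partial\epsilon_{ij}}v_j .
\end{equation}

On the plane, $\epsilon=\bar\epsilon-\eta$, with $\bar\epsilon_{ij}=\partial_{(i}\zeta_{j)}$ and $\eta_{ij}=a_{(i}v_{j)}$. Any quadratic form satisfies $Q(X-Y)+DQ(X-Y)\cdot Y=Q(X)-Q(Y)$. The second order flux therefore separates:
\begin{equation}\label{split}
\Phi^{(2)}_{\bf a}=\int\Big[\tfrac12Wv^2-Q(\eta,0)+Q(\bar\epsilon,y)\Big]d^3x .
\end{equation}
The last term is the free energy of a static disturbance. The first two have a nonnegative sum for all $|{\bf a}|<1$ precisely when no sound wave is faster than light. Indeed, for unit ${\bf a}$, the eigenvalues of $2Q(\eta,0)/W$ as a form in ${\bf v}$ are the squared speeds of sound along ${\bf a}$. At this order, H$_3$ asks only for thermal stability at rest and causality.

Suppose now that the state is stable. Scaling down the data shows that $\Phi^{(2)}_{\bf a}\ge0$ for all data and all $|{\bf a}|<1$. This property is preserved when $Q$ is rotated, and when several such forms are averaged. We may thus replace $Q$ by its average over all rotations. Dropping the subscript zero, the average is
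\begin{equation}\label{Q}
\bar Q=\tfrac12K(\tr\epsilon)^2-\Gamma y\tr\epsilon+\frac{y^2}{2Tc_V}+G\tr\epsilon'^{\,2},
\end{equation}
where $\epsilon'$ is the traceless part of $\epsilon$ and $G$ is the mean shear modulus. To obtain the first three coefficients, note that pure dilations are unaffected by the averaging. For them $\Psi=n[U+p_0V-T_0\sigma-\mu_0]$, with $U_{VV}=nK$, $U_{V\sigma}=-n\Gamma T$ and $U_{\sigma\sigma}=nT/c_V$.

Put $\theta=\nabla\cdot\boldsymbol\zeta$ and $L=K+\frac43G$, and split ${\bf v}$ into parts parallel and perpendicular to ${\bf a}$. Direct substitution and an integration by parts give, respectively,
\begin{equation}
2\bar Q(\eta,0)=a^2(Gv_\perp^2+Lv_\parallel^2),\qquad
\int\tr\bar\epsilon'^{\,2}=\int\big(\tfrac12|\nabla\times\boldsymbol\zeta|^2+\tfrac23\theta^2\big).
\end{equation}
Completing the square in $y$, Eq.~(\ref{split}) becomes
\begin{align}
2\Phi^{(2)}_{\bf a}=\int\Big[&(W-a^2G)v_\perp^2+(W-a^2L)v_\parallel^2+G|\nabla\times\boldsymbol\zeta|^2\nonumber\\
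&+(L-\Gamma^2Tc_V)\theta^2+\frac{(y-\Gamma Tc_V\theta)^2}{Tc_V}\Big]d^3x .\label{squares}
\end{align}

First take only ${\bf v}\ne0$ and let $a\to1$. This gives $G\le W$ and $L\le W$. Next take ${\bf v}=0$, $\boldsymbol\zeta$ a gradient, and $y=\Gamma Tc_V\theta$. This gives $\Gamma^2Tc_V\le L$. Eliminating $G$ and using (\ref{gammalaw}), we arrive at:

\begin{quote}
{\bf Result 2.} {\em In any stable state of a medium obeying H$_1$,}
\begin{equation}\label{genbound}
\Gamma^2\,Tc_V\le\min\{W,\;K+\tfrac43W\}.
\end{equation}
{\em For a $\gamma$--medium this reads}
\begin{equation}\label{bound}
\frac{Tc_V}{\rho}\le\Theta(\gamma)\equiv\frac{\gamma\,\min\{1,\gamma+\frac13\}}{(\gamma-1)^2},
\end{equation}
{\em with the convention $\Theta(1)=\infty$.}
\end{quote}

A medium may have further variables, such as a heat flux or the relative motion of its components. These enlarge the set of disturbances, so the bound remains necessary in any theory that contains the states (\ref{currents}). If there are several conserved species, $c_V$ is taken at fixed composition.

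Two known results appear as limits. For $c_V\to0$ and $W>0$, Eq.~(\ref{genbound}) reduces to the condition $w\ge-4/3$ of \cite{Gruzinov}. For a fluid, $G=0$, and $\Gamma^2Tc_V\le K$ fails whenever $0\le\gamma<1$, in agreement with \cite{Barboza}.

We shall also need a converse. Suppose that $Q$ is isotropic and
\begin{equation}\label{suff}
0<G\le W,\qquad\Gamma^2Tc_V<K+\tfrac43G\le W .
\end{equation}
For fixed $a<1$, all coefficients in (\ref{squares}) are positive. Since $\int|\nabla\boldsymbol\zeta|^2=\int(|\nabla\times\boldsymbol\zeta|^2+\theta^2)$, it follows that
\begin{equation}
\Phi^{(2)}_{\bf a}\ge C\int(v^2+|\nabla\boldsymbol\zeta|^2+y^2)\,d^3x
\end{equation}
for some $C>0$. The remainder in the expansion of $E^0-a_iE^i$ is pointwise $o(v^2+|\nabla\boldsymbol\zeta|^2+y^2)$. Hence H$_3$ holds for the full nonlinear flux.

A perfect fluid with a smooth equation of state and $\Gamma^2Tc_V<K\le W$ is stable as well. Its exact integrand depends only on $n$, $\sigma$ and the velocity. At first order these five variables are linearly equivalent to $(\theta,y,{\bf v})$, in which the integrand of (\ref{squares}) with $G=0$ is positive definite. The exact integrand therefore has a local minimum, equal to zero, at equilibrium.

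\section{The Stable Spectra of $\gamma$--Radiation}

Differentiating (\ref{general}) at fixed $n$ gives
\begin{equation}\label{chi}
\chi\equiv\frac{Tc_V}{\rho}=\frac1\rho\int\frac{x}{1-\kappa e^{-x}}\,\rho_T(\nu)\,d\nu ,
\end{equation}
so (\ref{bound}) is a condition on the spectrum alone, together with the cold energy. We now construct a medium which attains the bound.

Take any $M$ and $U_1$ allowed by Result 1. Let each cell carry a fixed set of oscillators, with reference frequencies $\nu_j$ counted by $M$. In a state of deformation $B$, let their frequencies be $\Lambda\nu_j$ and the cold energy be $\Lambda U_1$, where
\begin{equation}\label{Lambda}
\Lambda(B)=n^{w}\left[\frac{\tr B}{3(\det B)^{1/3}}\right]^b,\qquad
b=\tfrac32\gamma\min\{1,\tfrac34(2-\gamma)\}.
\end{equation}
Since $\Lambda$ is a spacetime scalar, the model is local and covariant. Its free energy per cell is $\Lambda F(1,T/\Lambda)$. The entropy is thus a function of $T/\Lambda$, smoothly invertible because $c_V>0$, and
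\begin{equation}
\rho(B,\sigma)=n\,\Lambda(B)\,{\cal U}(\sigma).
\end{equation}
In undistorted states the bracket in (\ref{Lambda}) equals one and is stationary. So H$_1$, the $\gamma$--law and the spectrum (\ref{general}) all hold, and $Q$ is isotropic.

To find $G$, put $B=e^{-2\epsilon}$ with $\epsilon$ traceless. This gives the same $Q$ as $B=1-2\epsilon$, because $\Psi$ is stationary. The density is unchanged, and the bracket is $1+\frac23\tr\epsilon^2+O(\epsilon^3)$. Therefore $G=\frac23b\rho$, that is,
\begin{equation}
G=W\min\{1,\tfrac34(2-\gamma)\},\qquad K+\tfrac43G=W\min\{\gamma+\tfrac13,1\}.
\end{equation}
For $0<\gamma<2$, the conditions (\ref{suff}) reduce to $\chi<\Theta(\gamma)$. For $\gamma=2$ the model is a perfect fluid with $K=W=2\rho$, which is stable when $\chi<2=\Theta(2)$. For $\gamma=0$, no state has $\chi<\Theta$. Together with Result 2, this proves:

\begin{quote}
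{\bf Result 3.} {\em Let $0\le\gamma\le2$, and consider any spectrum (\ref{general}) with its cold energy. The medium (\ref{Lambda}) has this spectrum and is stable in every undistorted state with $\chi<\Theta(\gamma)$. No $\gamma$--medium with this spectrum and cold energy is stable in a state with $\chi>\Theta(\gamma)$.}
\end{quote}

In this model one of the sound speeds, $\sqrt{G/W}$ or $\sqrt{L/W}$, equals that of light. If $\gamma<2$ and $\chi<\Theta$, a slightly smaller $b$ makes both subluminal and preserves stability.

\section{Planck Type Spectra at Negative Pressure}

The radiation envisaged in \cite{LM} has no cold energy. Let us call a $\gamma$--medium {\em purely thermal} if, at fixed density, $\rho\to0$ as $T\to0$ while $\sigma$ stays bounded below. This definition involves neither statistics nor independent modes.

From (\ref{bound}),
\begin{equation}\label{Theta1}
\Theta(\gamma)-1=\frac{7\gamma-3}{3(1-\gamma)^2}\qquad(0\le\gamma\le\tfrac23),
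\end{equation}
and $\Theta>1$ for $\frac23\le\gamma\le2$. Hence $\Theta>1$ exactly when $\gamma>3/7$.

Suppose that $\gamma\le3/7$, and that at some density a purely thermal medium is stable for all $T\le T_1$. Then $T\partial_T\rho\le\rho$, so $\rho/T$ does not increase with $T$. For every $T\le T_1$,
\begin{equation}
n\,[\sigma(T)-\sigma(0^+)]=\int_0^T\frac{d\rho(T')}{T'}\ge\frac{\rho(T)}{T}\ge\frac{\rho(T_1)}{T_1}>0 .
\end{equation}
But $\sigma$ is increasing and bounded below, so the left side tends to zero with $T$. This is a contradiction.

Suppose instead that $\gamma>3/7$. Choose $U_1=0$ and $M(\nu)\propto\nu^\delta$ with $\delta>0$. Equation (\ref{general}) becomes
\begin{equation}\label{new}
\boxed{\;\rho_T(\nu)=\frac{\alpha\,n^{1-\delta w}\,\nu^{\delta}}{e^{h\nu/kT}-\kappa}\;}
\end{equation}
with $\alpha>0$ constant. Its energy density and entropy are
\begin{equation}
\rho=\alpha\,n^{1-\delta w}\Big(\frac{kT}{h}\Big)^{1+\delta}\int_0^\infty\frac{x^\delta\,dx}{e^x-\kappa},\qquad
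\sigma=\frac{1+\delta}{\delta}\,\frac{\rho}{nT}.
\end{equation}
These are finite and positive, as is the mean number of quanta. The medium is purely thermal, and $\chi=1+\delta$ in every undistorted state. By Result 3 we conclude:

\begin{quote}
{\bf Result 4.} {\em For $0\le\gamma\le2$, a purely thermal $\gamma$--medium that is stable at all temperatures exists if and only if $\gamma>3/7$, that is, $p/\rho>-4/7$. In this range, every spectrum (\ref{new}) with $0<\delta<\Theta(\gamma)-1$ is realized by a medium stable at all densities and temperatures. Exponents $\delta>\Theta(\gamma)-1$ are impossible.}
\end{quote}

Formula (\ref{LMspec}) is the member $\delta=1/w$ of this family, and it lies in the stable range for $1<\gamma<2$. The criterion does not involve $\alpha$, so these thermodynamic requirements cannot fix that constant. It measures the number of modes of the material.

For independent bosons, the threshold holds even at a single temperature. Since $x/(1-e^{-x})>1$, Eqs.~(\ref{bound}) and (\ref{chi}) give
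\begin{equation}\label{fraction}
\frac1\rho\int\rho_T(\nu)\,d\nu<\Theta(\gamma).
\end{equation}
Fermions behave differently, because $x/(1+e^{-x})<x$. For any $\gamma>0$, a Fermi band lying below $h\nu=\Theta kT$ is realized by a stable state. However, if $\gamma\le3/7$ and there is no cold energy, Result 4 shows that stability is lost on cooling at fixed density.

The original formula can also be retained at negative pressure, above a gap. For $0<\gamma<1$, take $z$ Bose modes per cell, with $U_1=0$ and $M(\nu)=z[1-(\nu/\nu_*)^{1/w}]$ for $\nu\ge\nu_*$. Then (\ref{general}) vanishes below $\nu_0=\nu_*n^w$. Above $\nu_0$ it is exactly (\ref{LMspec}), with
\begin{equation}
\alpha=\frac{zh}{1-\gamma}\,\nu_*^{1/(1-\gamma)} .
\end{equation}

To test its stability, put $x_0=h\nu_0/kT$. The spectral weight is $x^{1/w-1}$ times the decreasing function $x/(e^x-1)$. The mean of $x$ is therefore at most its mean under the weight $x^{1/w-1}$ on $[x_0,\infty)$, which is $x_0/\gamma$. Using $1<x/(1-e^{-x})<1+x$, we find
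\begin{equation}
1<\chi<1+x_0/\gamma .
\end{equation}
For $3/7<\gamma<1$, the gapped spectrum is thus realized by a stable medium whenever $x_0\le\gamma(\Theta-1)$. For $\gamma\le3/7$, Eq.~(\ref{fraction}) shows that no change in the density of Bose modes can give a stable medium without cold energy.

\section{Consequences for the Vacuum and for Cosmology}

Since $\Theta(0)=0$, Result 2 excludes every stable state with $p=-\rho$ throughout and $c_V>0$. The hot vacuum of \cite{LM} cannot be rescued by a regulator, by rigidity, or by a change of statistics or interactions. Near this limit $\Theta\simeq\gamma/3$, so the heat capacity must vanish at least linearly with $\gamma$. For example, at $p/\rho=-0.9$ we have $\Theta=13/243$. By (\ref{fraction}), thermal bosons then carry less than $5.4\%$ of the energy.

In a Friedmann universe with scale factor $R$, an adiabatic $\gamma$--medium stays undistorted and $T\propto R^{-3w}$. The ratio $\chi$ depends only on $\sigma$ and is constant. A medium meeting our criterion, which concerns scales well inside the Hubble radius, therefore meets it at all epochs. If it dominates a flat universe, then $R\propto t^{2/(3\gamma)}$. Purely thermal radiation can thus drive accelerated expansion in the window
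\begin{equation}
\tfrac37<\gamma<\tfrac23 .
\end{equation}
Its deceleration parameter obeys $q=\frac32\gamma-1>-5/14$, and this limit can be approached. Even the ordinary Planck shape, $\delta=3$, is allowed in part of the window: the condition $\Theta>4$ holds there for $\gamma>(25-\sqrt{193})/18\simeq0.617$.

If $p/\rho$ varies, Eq.~(\ref{genbound}) still applies. For a component expanding adiabatically, it gives
\begin{equation}
\Big(\frac{d\ln T}{d\ln R}\Big)^2Tc_V\le9(\rho+p).
\end{equation}

\section{Conclusion}

The $\gamma$--law fixes how the modes of a radiation scale with density, but leaves their distribution free. Stability and causality add a single inequality, $Tc_V\le\Theta(\gamma)\rho$, whose strict form is also sufficient for a spectrum to be realized. This yields finite and stable Planck type spectra for all $3/7<\gamma\le2$, shows that purely thermal media stable at all temperatures can go no further, and rules out the hot vacuum.

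Three limitations should be stated. Firstly, the borderline $\chi=\Theta$ of Result 3 is not decided, although the threshold in Result 4 does not depend on it.

Secondly, stability is local, and for the purely thermal models with $p<0$ it cannot be global. One may slightly compress a ball of the medium and stretch a thin surrounding layer to fill the space. The compression lowers the free energy. Since $F\le0$ for every deformation, the cost of the layer vanishes with the number of cells in it. These states are therefore metastable against cavitation, as was anticipated in \cite{LM}.

Thirdly, the examples are continuum models in which the deformation is classical. They omit the thermal energy of the sound waves themselves. This is at most $3kT$ per cell, and is negligible when many modes per cell are excited. We have not derived these models from a fundamental field theory. The bound and the impossibility statements do not depend on them.

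\end{document}
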